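\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathrm{pr}}

\title[Chow groups of the cube of the Fermat cubic]{A short proof that the cube of the Fermat cubic has infinite Chow groups modulo every prime $\ell\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

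\begin{document}

\begin{abstract}
By theorems of Schoen and Scavia, if $E$ is the Fermat cubic over $\Qb$, then $CH^2(E^3)/\ell$ is infinite for every prime $\ell>5$. We give a short proof, which treats all primes in the same way and also covers $\ell=5$. It uses no $p$-adic Hodge theory, prismatic cohomology or Abel--Jacobi maps. Instead, we estimate the logarithmic derivative of one rational function, and we compute one intersection on an explicit curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth projective variety over an algebraically closed field of characteristic zero, and let $\ell$ be a prime. Divisors and zero-cycles on $V$ fall into finitely many classes modulo $\ell$, so the first Chow group which can be infinite modulo $\ell$ is that of curves on a threefold. Schoen \cite{Sch} showed that it is infinite for the cube of the Fermat cubic $x_0^3+x_1^3+x_2^3=0$ when $\ell\equiv 1\pmod 3$. Very general principally polarized complex abelian threefolds were treated later by Rosenschon--Srinivas \cite{RS} for large $\ell$, and by Totaro \cite{Tot} for all $\ell$. Returning to the Fermat cubic, Scavia \cite{Sca} extended Schoen's result to all $\ell>5$. The purpose of this note is to give a simpler proof of Scavia's theorem, in a form which includes $\ell=5$.

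\begin{thm}\label{main}
Let $E$ be the Fermat cubic, let $F$ be an algebraically closed field of characteristic zero, and let $\ell\geq 5$ be a prime. Then $CH^2(E^3_F)/\ell$ is infinite.
\end{thm}

The proof in \cite{Sca} invokes Schoen's theorem for $\ell\equiv 1\pmod 3$, and for the remaining primes it works on an auxiliary threefold fibered over a modular curve. Torsion cycles are controlled there by a theorem of Farb--Kisin--Wolfson \cite{FKW}, which rests on prismatic cohomology. Independent cycles are produced by Schoen's method, which combines the $\ell$-adic Abel--Jacobi map, monodromy modulo $\ell$, the Chebotarev theorem and Deuring's lifting theorem. The part of this method which takes place over finite fields has recently been shortened, and extended to $\ell=5$, by Scavia--Suzuki \cite{SS}.

We use none of these results. Besides textbook material and the rigidity theorem, which reduces the problem to $F=\Qb$, our inputs are the results of Merkurjev--Suslin stated in Theorem \ref{ms} and the classical description of the Galois action on the torsion points of a CM elliptic curve. Let $A\subset CH^2(E^3_{\Qb})$ be the subgroup fixed by the diagonal automorphism of order $3$. The proof has three steps.
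\begin{enumerate}
\item The group $A$ has no $\ell$-torsion. This comes down to the indivisibility of one symbol in Milnor $K$-theory, which we check by differentiating it.
\item Reducing modulo a supersingular prime and intersecting with the Frobenius correspondence gives a homomorphism $\rho$ from $A$ to the $\ell$-primary torsion of an elliptic curve. If $A/\ell$ is finite, then (1) forces $\rho$ to be invariant under an open subgroup of the Galois group.
\item Every open subgroup moves some explicit cycle to one on which $\rho$ takes a different value.
\end{enumerate}

Several of the ideas have a history. Bounding torsion through the coniveau filtration in order to obstruct divisibility is the strategy of Bloch--Esnault \cite{BE}, followed in all the papers on Chow groups modulo $\ell$ cited above. At ordinary primes, symbols and logarithmic forms already underlie their argument; Lemma \ref{symbol} is a quantitative variant which does not need ordinarity. Transporting cycles by isogenies and separating them by the Galois action is due to Nori \cite{Nor}; see \cite{BDLP} for a similar argument with CM elliptic curves, and \cite{ShSw} for Griffiths groups of other cubes of elliptic curves over $\Qb$. The pairing which defines $\rho$ is the construction of Chow--Heegner points \cite{DRS}, and is used over finite fields in \cite{ELS}. The sign argument in Lemma \ref{prime} is in the spirit of Elkies \cite{Elk}.

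\subsection*{Notation}
We fix a prime $\ell\geq 5$. For an abelian group $B$, we write $B[n]$ for its $n$-torsion and $B/n$ for $B/nB$. Let $\zeta\in\Qb$ be a primitive cube root of unity. We set $\mc O\coloneqq\Z[\zeta]$, $\mu_6\coloneqq\mc O^\times$, $K\coloneqq\Q(\zeta)$ and $G_K\coloneqq\on{Gal}(\Qb/K)$. The conjugate of $b\in\mc O$ is $\bar b$, and the dual of a homomorphism $\beta$ of elliptic curves is $\hat\beta$.

For $t\neq0$, let $E_t$ be the elliptic curve $y^2=x^3+t$, on which $\mc O$ acts by $\zeta(x,y)=(\zeta x,y)$. Over $\Qb$, these curves are $\mc O$-linearly isomorphic to one another, and they are isomorphic to the Fermat cubic. From now on we use the models
\[E\coloneqq E_{27},\qquad E'\coloneqq E_{36},\qquad X\coloneqq E\times E\times E',\]
and the points $T\coloneqq(-3,0)\in E$ and $P\coloneqq(4,10)\in E'$. We let $\zeta$ act diagonally on $X$, and we set
\[A\coloneqq CH^2(X_{\Qb})^{\zeta}.\]
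The group $G_K$ acts on $A$ with open stabilizers.

For a smooth variety $V$ over $\Qb$, we identify $\mu_\ell$ with $\Z/\ell$ and write $N^1H^3(V,\Z/\ell)$ for the group of \'etale cohomology classes which vanish at the generic point.

\section{Symbols and coniveau}

\begin{thm}[Merkurjev--Suslin]\label{ms}
\leavevmode
\begin{enumerate}
\item[(a)] For every smooth variety $V$ over $\Qb$ there is a surjection
\[N^1H^3(V,\Z/\ell)\to CH^2(V)[\ell]\]
which commutes with the automorphisms of $V$.
\item[(b)] Let $L$ be a field containing $\Qb$, and let $a,b,c\in L^\times$. If $(a)\cup(b)\cup(c)=0$ in $H^3(L,\Z/\ell)$, then $\{a,b,c\}\in\ell K_3^M(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[\S18]{MS} or \cite[\S3]{CT}. In (b), the hypothesis implies that $c$ is a reduced norm of the cyclic algebra $(a,b)$ of degree $\ell$, by \cite[Theorem 12.2]{MS}. Hence $c$ is a norm from a finite extension $L'/L$ which splits this algebra. We have $\{a,b\}\in\ell K_2^M(L')$ by \cite[Theorem 15.12]{Mil}, and the projection formula concludes.
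\end{proof}

\begin{lemma}\label{symbol}
There is a function $\gamma\in\Qb(E)^\times$, with divisor divisible by $\ell$, whose three pullbacks $\gamma_i$ to $E^3$ satisfy $\{\gamma_1,\gamma_2,\gamma_3\}\notin\ell K_3^M(\Qb(E^3))$.
\end{lemma}

\begin{proof}
Let $\nu$ be a valuation of $\Qb$ with $\nu(\ell)=1$. The affine coordinate ring of $E_{\Qb}$ has the basis of monomials $e_0=1$, $e_2=x$, $e_3=y$, $e_4=x^2$, $e_5=xy,\dots$, where $e_n$ has a pole of order $n$ at the origin. Define $\nu$ on this ring as the minimum of the valuations of the coefficients. Since $E$ has good reduction at $\ell$, this defines a valuation of $\Qb(E)$, the Gauss valuation. The derivation $D$ with $Dx=2y$ and $Dy=3x^2$ has integer coefficients in this basis. Thus $\nu(Da/a)\geq0$ for every non-zero $a$ in the coordinate ring, and hence for every $a\in\Qb(E)^\times$.

The $\ell$-division polynomial of $E$ has integer coefficients, leading coefficient $\ell$ and degree $(\ell^2-1)/2$. The product of its roots has valuation at least $-1$, so some point $Q$ of order $\ell$ satisfies $\nu(x(Q))\geq-2/(\ell^2-1)$. Let $\gamma=e_\ell+\sum_{n<\ell}c_ne_n$ be the function with divisor $\ell[Q]-\ell[0]$. Comparing divisors and leading terms, we find $\gamma(x,y)\gamma(x,-y)=-(x-x(Q))^\ell$. The two factors on the left have the same valuation, so
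\[\nu(\gamma)=\tfrac{\ell}{2}\min\{0,\nu(x(Q))\}\geq-\ell/(\ell^2-1).\]

Write $\gamma-c_0=c\eta$ with $c\in\Qb$ and $\nu(\eta)=0$. The coefficient of $e_\ell$ shows that $\nu(c)\leq0$. The reduction of $\eta$ is a non-constant function of degree at most $\ell$ on an elliptic curve over $\Fb_\ell$. It is not an $\ell$-th power, because an elliptic curve has no function of degree $1$. Its differential is therefore non-zero, that is, $\nu(D\eta)=0$. It follows that $\nu(D\gamma)=\nu(c)\leq0$, and so
\begin{equation}\label{estimate}
\nu(D\gamma/\gamma)\leq\ell/(\ell^2-1)<1/3.
\end{equation}

In the same way, $\Qb(E^3)$ carries a Gauss valuation $\nu$ and three derivations $D_i$ such that $\nu(D_ia/a)\geq0$ for all $a\neq0$. The expression $\det(D_ia_j/a_j)$ is multilinear in $a_1,a_2,a_3$ and vanishes when two of them add up to $1$. It thus defines a homomorphism $\delta$ from $K_3^M(\Qb(E^3))$ to the additive group of the valuation ring of $\nu$. In particular, $\nu\circ\delta\geq1$ on multiples of $\ell$. On the other hand, $\nu(\delta\{\gamma_1,\gamma_2,\gamma_3\})=3\nu(D\gamma/\gamma)<1$ by \eqref{estimate}.
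\end{proof}

\begin{prop}\label{torsion-free}
We have $A[\ell]=0$.
\end{prop}

\begin{proof}
Identify $X_{\Qb}$ with $E^3_{\Qb}$. By Theorem \ref{ms}(a), and because $\ell\neq3$, it suffices to prove that $N^1\coloneqq N^1H^3(E^3_{\Qb},\Z/\ell)$ has no non-zero $\zeta$-invariants. We tensor all cohomology groups with $\Fb_\ell$. Then $H^1(E_{\Qb})$ has a basis $e^+,e^-$ of eigenvectors of $\zeta$, whose eigenvalues are the two primitive cube roots of unity. Let $e_i^\pm$ be their pullbacks along the $i$-th projection. The $\zeta$-invariants of $H^3(E^3_{\Qb})=\bigwedge^3H^1(E^3_{\Qb})$ are spanned by $e_1^+e_2^+e_3^+$ and $e_1^-e_2^-e_3^-$.

Suppose that $(N^1)^\zeta\neq0$. As $N^1$ is stable under the automorphism $(\zeta,1,1)$, it contains one of these two monomials. It is also stable under complex conjugation, which exchanges the two eigenlines of $\zeta$ in $H^1(E_{\Qb})$. Hence it contains both.

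On $E\times E$, the components in $H^1\otimes H^1$ of the graphs of $1$ and $\zeta$ are linearly independent $\zeta$-invariant divisor classes. They therefore span the same plane as $e^+\otimes e^-$ and $e^-\otimes e^+$. Thus $e_i^+e_j^-$ vanishes at the generic point for $i\neq j$, and the other six monomials $e_1^\pm e_2^\pm e_3^\pm$ lie in $N^1$ as well.

We conclude that $H^1(E_{\Qb})^{\otimes3}\subset N^1$. The Kummer class of the function $\gamma$ of Lemma \ref{symbol} comes from $H^1(E_{\Qb},\Z/\ell)$, so $(\gamma_1)\cup(\gamma_2)\cup(\gamma_3)=0$. By Theorem \ref{ms}(b), this contradicts Lemma \ref{symbol}.
\end{proof}

\section{The curves \texorpdfstring{$C_t$}{Ct}}\label{curves}

In this section we work over an algebraically closed field $k$ of characteristic different from $2$, $3$ and $19$, with a chosen primitive cube root of unity $\zeta$.

\subsection{A pairing}
Let $\mc P\coloneqq(\pr_1+\pr_2)^*[0]-\pr_1^*[0]-\pr_2^*[0]\in CH^1(E\times E)$, and let $\on{sum}\colon CH_0(E')\to E'(k)$ be given by the group law. For a smooth projective curve $C$ and morphisms $f,g\colon C\to E$ and $h\colon C\to E'$, we set
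\[\ang{f,g,h}\coloneqq\on{sum}\bigl(h_*(f,g)^*\mc P\bigr)\in E'(k).\]
This is additive in $f$ and in $g$, by the theorem of the cube. It does not change if all three maps are composed with the same automorphism of $C$. For $\beta\in\on{End}(E)$ and $b\in\mc O$ we have
\begin{equation}\label{adjoint}
\ang{\hat\beta f,g,h}=\ang{f,\beta g,h},\qquad\ang{f,g,bh}=b\ang{f,g,h},
\end{equation}
the first equality because $(\hat\beta\times1)^*\mc P=(1\times\beta)^*\mc P$.

\subsection{The construction}
For $t\in k\setminus\{0,81/4\}$, consider the elliptic curve
\[Y_t\colon\quad y^2=\xi(\xi^2-9\xi+t),\qquad\text{where }\xi\coloneqq x+3.\]
It contains the point $T=(-3,0)$ of order $2$, and $Y_{27}=E$. Let $C_t$ be the smooth projective model of the curve
\[v^3=u^4-9u^2,\qquad y^2=u^4-9u^2+t.\]
The function $u$ makes $C_t$ a cyclic cover of $\P^1$ of degree $6$. We define three morphisms
\begin{align*}
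f&\colon C_t\to Y_t,&f&\coloneqq(u^2-3,\ uy),\\
g&\colon C_t\to E_t,&g&\coloneqq(v,\ y),\\
h&\colon C_t\to E',&h&\coloneqq(v^2/u^2,\ u+9/u).
\end{align*}
For $h$, note that $(v^2/u^2)^3=(u-9/u)^2$. When $t=27$, both $f$ and $g$ take values in $E$, and we obtain an additive map
\[\Pi\colon\on{End}(E)\to E'(k),\qquad\Pi(\beta)\coloneqq\ang{f,\beta g,h}.\]

\begin{lemma}\label{Pi}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\Pi(\beta b)=b\,\Pi(\beta)$ for all $\beta\in\on{End}(E)$ and $b\in\mc O$.
\item[(ii)] We have $2\Pi(1)=-4P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The automorphism $v\mapsto\zeta v$ of $C_{27}$ transforms $(f,g,h)$ into $(f,\zeta g,\zeta^2h)$. Hence $\Pi(\beta)=\zeta^2\Pi(\beta\zeta)$, and (i) follows by additivity.

(ii) There are two points above $u=\infty$, and at each of them $u$ and $v$ have poles of order $3$ and $4$. Let $I$ be the sum of these points. Then $f^*[0]=3I$ and $g^*[0]=2I$. Thus $(f\pm g)^*[0]\geq2I$, and
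\[\deg(f+g)+\deg(f-g)=2\deg f+2\deg g=20.\]
Let $Z$ be the sum of the four points $(u,v,y)=(u,u^2-3,0)$ with $u^4-9u^2+27=0$. At these points $f=g=-g$. Let $Z_\pm$ be the sum of the two points $(\pm1,-2,y)$ with $y^2=19$. At these points $f=\pm g$ and $h=\pm P$. We obtain
\[(f-g)^*[0]\geq2I+Z+Z_+,\qquad(f+g)^*[0]\geq2I+Z+Z_-.\]
Both right-hand sides have degree $10$, so equality holds. Therefore
\[2\Pi(1)=\ang{f,g,h}-\ang{f,-g,h}=\on{sum}\bigl(h_*(Z_--Z_+)\bigr)=-4P.\qedhere\]
\end{proof}

\section{Supersingular reduction}

\subsection{The prime \texorpdfstring{$p$}{p}}

\begin{lemma}\label{prime}
There is a prime $p\equiv2\pmod3$, not dividing $6\ell$, such that the order of $P$ in $E'(\F_p)$ is divisible by $\ell^2$.
\end{lemma}

\begin{proof}
Let $\Psi\in\Q[x]$ be the monic separable polynomial whose roots are the $x$-coordinates of the points of $E'$ of exact order $\ell^2$. Its degree $d=\ell^2(\ell^2-1)/2$ is even. Choose a positive multiple $m$ of $6\ell$ such that $m\Psi\in\Z[x]$.

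The origin and the points of $E'(\Q)$ whose $x$-coordinate has denominator divisible by $m^2$ form a subgroup of finite index; see \cite[VII.2, VII.6]{Sil}. By the Nagell--Lutz theorem $P$ has infinite order, since $x(2P)=-56/25$. The multiples of $P$ which lie in this subgroup are therefore dense in the circle $E'(\R)$. This circle contains a point of order $\ell^2$, at which $\Psi(x)$ changes sign. Hence some multiple $Q$ of $P$ satisfies $x(Q)=r/s$ in lowest terms, with $m^2\mid s$ and $\Psi(r/s)<0$.

Now $n\coloneqq-s^d\Psi(r/s)$ is a positive integer congruent to $-r^d$ modulo $m$. So $n$ is prime to $m$ and $n\equiv2\pmod3$. Let $p\equiv2\pmod3$ be a prime factor of $n$. Then $p\nmid m$. Moreover $p\nmid s$, for otherwise $p$ would divide $r$. Thus $x(Q)$ is a root of $\Psi$ modulo $p$, and $Q$ has order $\ell^2$ in $E'(\F_p)$.
\end{proof}

We fix such a prime $p$ and a place $\mathfrak p$ of $\Qb$ above it. Reduction modulo $\mathfrak p$ is denoted by a tilde. Consider the $\ell$-primary torsion $\mc O$-module
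\[M\coloneqq E'(\Fb_p)\otimes\Z_{(\ell)}.\]
Since $p\neq2,3,19$, Section \ref{curves} applies to $k=\Fb_p$. From now on we regard $P$, the pairing over $\Fb_p$, and the map $\Pi$ on $\on{End}(\widetilde E)$ as taking values in $M$. By Lemmas \ref{Pi}(ii) and \ref{prime},
\begin{equation}\label{P}
\Pi(1)=-2P\quad\text{and}\quad\ell P\neq0\qquad\text{in }M.
\end{equation}
Let $\phi\in\on{End}(\widetilde E)$ be the $p$-power Frobenius. As $p\equiv2\pmod3$, we have $\zeta^p=\bar\zeta$ and $|E(\F_p)|=p+1$. Hence
\begin{equation}\label{frob}
\phi b=\bar b\phi\quad(b\in\mc O),\qquad\hat\phi=-\phi,\qquad\phi^2=-p.
\end{equation}

\subsection{The homomorphism \texorpdfstring{$\rho$}{rho}}
Let $z\mapsto\widetilde z$ be the specialization map from $CH^2(X_{\Qb})$ to $CH^2(X_{\Fb_p})$; see \cite[\S20.3]{Ful}. We define
\[\rho\colon A\to M,\qquad\rho(z)\coloneqq\on{sum}\bigl(\pr_{3*}(\widetilde z\cdot(\pr_1,\phi\circ\pr_2)^*\mc P)\bigr).\]
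This homomorphism commutes with the decomposition group of $\mathfrak p$ in $G_K$.

\begin{prop}\label{invariance}
If $A/\ell$ is finite, then there is an open subgroup $G\subset G_K$ such that $\rho(\sigma z)=\rho(z)$ for all $\sigma\in G$ and $z\in A$.
\end{prop}

\begin{proof}
Let $G$ be the kernel of the action of $G_K$ on $A/\ell$, which is open. Let $\sigma\in G$ and $z\in A$, and set $w\coloneqq\sigma z-z$. We first show, by Minkowski's classical argument, that $w\in\ell^nA$ for all $n$. Choose $r\geq1$ such that $\sigma^rz=z$. Expanding $\sigma^r=(1+(\sigma-1))^r$ gives
\[rw=-\sum_{i=2}^r\binom ri(\sigma-1)^{i-1}w.\]
Let $\ell^e$ be the largest power of $\ell$ dividing $r$. For $i\geq2$, the integer $\binom ri\ell^{i-1}$ is divisible by $\ell^{e+1}$, because $r$ divides $i\binom ri$ and $i<\ell^{i-1}$. Suppose that $w\in\ell^nA$. Since $(\sigma-1)A\subset\ell A$, we get $rw\in\ell^{e+n+1}A$, and hence $w\in\ell^{n+1}A$ by Proposition \ref{torsion-free}. The claim follows by induction.

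Write $w=\ell^nw_n$ with $w_n\in A$. By Proposition \ref{torsion-free} the element $w_n$ is unique, so it is fixed by the stabilizer of $w$. Let $\F$ be the residue field at $\mathfrak p$ of the number field fixed by this stabilizer. Then all the $\rho(w_n)$ lie in the finite $\ell$-group $E'(\F)\otimes\Z_{(\ell)}$. Taking $n$ large, we obtain $\rho(w)=\ell^n\rho(w_n)=0$.
\end{proof}

\section{Cycles attached to isogenies}

\begin{defin}\label{attached}
Let $H\subset E(\Qb)$ be a finite subgroup. A class $z\in A$ is \emph{attached to $H$} if
\[z=\sum_{i=0}^2\zeta^i_*(\hat\psi f,\iota g,h)_*[C_t]\]
for some $t\in\Qb\setminus\{0,81/4\}$, some isogeny $\psi\colon E\to Y_t$ with kernel $H$ such that $\psi(T)=T$, and some isomorphism of elliptic curves $\iota\colon E_t\to E$.
\end{defin}

The formulas defining $C_t,Y_t,E_t,f,g,h$ have coefficients in $\Z[t]$. Thus, if $z$ is attached to $H$ and $\sigma\in G_K$, then $\sigma z$ is attached to $\sigma H$.

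If $\alpha\in\on{End}(\widetilde E)$ has degree $N$ prime to $p$, we let $H_\alpha$ be the inverse image of $\on{Ker}(\alpha)$ under the $\mc O$-linear reduction isomorphism $E(\Qb)[N]\to E(\Fb_p)[N]$.

\begin{prop}\label{value}
Let $\alpha\in\on{End}(\widetilde E)$ have degree prime to $2p$, and suppose that $\alpha(T)=T$. Then there exists a class attached to $H_\alpha$. Every such class $z$ satisfies $\rho(z)=3\epsilon\,\Pi(\alpha\phi)$ for some $\epsilon\in\mu_6$.
\end{prop}

\begin{proof}
Over an algebraically closed field of characteristic not $2$, an elliptic curve with a point of order $2$ can be written as $y^2=\xi(\xi^2+a\xi+b)$ with the point $\xi=y=0$. The isomorphism class of the pair is determined by the invariant $a^2/b$, which equals $81/t$ for $(Y_t,T)$. The curve $E/H_\alpha$, together with the image of $T$, has good reduction at $\mathfrak p$, and $\alpha$ identifies the reduced pair with $(\widetilde E,T)$. Its invariant is thus congruent to $3$ modulo $\mathfrak p$. So this pair is isomorphic to $(Y_t,T)$ for a unique $t$, and $t\equiv27\pmod{\mathfrak p}$. In particular, a class attached to $H_\alpha$ exists.

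Let $z$ be such a class, given by $t,\psi,\iota$. As $t\equiv27$, both $Y_t$ and $E_t$ reduce to $\widetilde E$, and $\iota$ reduces to an element $\epsilon$ of $\on{Aut}(\widetilde E)=\mu_6$. The separable isogenies $\widetilde\psi$ and $\alpha$ have the same kernel, so they differ by an automorphism of $\widetilde E$. This automorphism fixes $T$, hence $\widetilde\psi=\pm\alpha$.

Let $R$ be the valuation ring at $\mathfrak p$ of a sufficiently large number field. The branch points of $C_t\to\P^1$ are $0,\pm3,\infty$ and the four roots of $u^4-9u^2+t$. They remain distinct modulo $\mathfrak p$, because $t\equiv27$ and $p\geq5$. The normalization of $\P^1_R$ in the function field of $C_t$ is \'etale away from these eight disjoint sections. Near each section, it is given \'etale locally by a square root or a cube root of an equation of the section. It is therefore smooth over $R$, with special fiber $C_{27}$. By the N\'eron mapping property, $f,g,h$ extend to this model, and on the special fiber they are given by the same formulas. Specialization commutes with proper pushforward, so
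\[\widetilde z=\sum_{i=0}^2(\pm\zeta^i\hat\alpha f,\ \zeta^i\epsilon g,\ \zeta^ih)_*[C_{27}].\]
Using the projection formula, then \eqref{adjoint} and \eqref{frob}, and finally Lemma \ref{Pi}(i), we obtain
\[\rho(z)=\pm\sum_{i=0}^2\ang{\zeta^i\hat\alpha f,\phi\zeta^i\epsilon g,\zeta^ih}=\pm\sum_{i=0}^2\zeta^i\,\Pi(\alpha\phi\zeta^{2i}\epsilon)=\pm3\epsilon\,\Pi(\alpha\phi).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{A-infinite}
The group $A/\ell$ is infinite.
\end{prop}

\begin{proof}
Suppose that $A/\ell$ is finite, and let $G$ be as in Proposition \ref{invariance}. By the theory of complex multiplication \cite[\S4.5]{Ser}, $G$ acts on the torsion of $E(\Qb)$ through an open subgroup of $\prod_q(\mc O\otimes\Z_q)^\times$. So there is a finite set of primes $S$ such that, for every $N\geq1$ with no prime factor in $S$, every element of $(\mc O/N)^\times$ acts on $E(\Qb)[N]$ as some element of $G$.

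Let $m$ be the product of the primes of $S\cup\{2\}$ other than $\ell$. Let $a>1$ be a power of $\ell$ which kills $\Pi(\phi)\in M$. Set
\[\pi\coloneqq1+\ell\zeta,\qquad\alpha\coloneqq a+m\bar\pi\phi,\qquad\alpha'\coloneqq a+m\pi\phi.\]
The endomorphisms $\alpha$ and $\alpha'$ of $\widetilde E$ fix $T$, because $a$ is odd and $m$ is even. By \eqref{frob}, they satisfy $\alpha'\pi=\pi\alpha$ and they both have degree $N=a^2+pm^2\pi\bar\pi$. Since $\ell$ does not divide $pm\pi\bar\pi$, the integer $N$ is prime to $\ell pm\pi\bar\pi$. In particular $\pi$ is invertible modulo $N$, and $\pi H_\alpha=H_{\alpha'}$. Moreover, some $\sigma\in G$ acts on $E(\Qb)[N]$ as $\pi$.

By Proposition \ref{value}, there is a class $z$ attached to $H_\alpha$. Then $\sigma z$ is attached to $H_{\alpha'}$. We have $\alpha\phi=a\phi-pm\bar\pi$ and $\alpha'\phi=a\phi-pm\pi$. Thus Proposition \ref{value}, Lemma \ref{Pi}(i) and \eqref{P} give
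\[\rho(z)=6pm\,\epsilon_1\bar\pi P,\qquad\rho(\sigma z)=6pm\,\epsilon_2\pi P\]
for some $\epsilon_1,\epsilon_2\in\mu_6$. These two elements are equal and $6pm$ is prime to $\ell$, so $(\pi-\epsilon\bar\pi)P=0$ in $M$ for some $\epsilon\in\mu_6$.

If $\epsilon\neq1$, then $\pi-\epsilon\bar\pi$ is congruent modulo $\ell$ to $1-\epsilon$, whose norm is $1$, $3$ or $4$. Hence $\pi-\epsilon\bar\pi$ acts invertibly on $M$. If $\epsilon=1$, then $\pi-\epsilon\bar\pi=\ell(\zeta-\bar\zeta)$, and $\zeta-\bar\zeta$ acts invertibly on $M$ because its norm is $3$. In both cases $\ell P=0$ in $M$, which contradicts \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Chow groups modulo $\ell$ do not change under extensions of algebraically closed fields \cite[Th\'eor\`eme 3.11]{Lec}. We may therefore take $F=\Qb$, and then the cube of the Fermat cubic is isomorphic to $X_{\Qb}$. Suppose that $z\in A$ is equal to $\ell w$ for some $w\in CH^2(X_{\Qb})$. Then $3z=\ell(w+\zeta_*w+\zeta^2_*w)$ lies in $\ell A$, and hence so does $z$. Thus $A/\ell$ injects into $CH^2(X_{\Qb})/\ell$, which is infinite by Proposition \ref{A-infinite}.
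\end{proof}

\end{document}
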